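\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\uu}{\mathfrak{U}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Definable Functions into Imaginary Sorts]{Definable Functions into the Imaginary Sorts of the Urysohn Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uu$ be the Urysohn sphere. Goldbring showed that a definable function $\uu^n\to\uu$ which is not a projection has relatively compact range. We characterize the definable functions, in finitely or countably many variables, with values in an arbitrary imaginary sort. Each sort embeds into one fixed space of probability measures, in such a way that the definable functions become exactly the mixtures of projections and constants. It follows that the Urysohn sphere weakly eliminates all imaginaries, that it is rosy, and that every group interpretable in it is compact. Finally, we determine the possible ranges in the home sort and answer both of Goldbring's questions in the negative.
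\end{abstract}

\maketitle

\section{Introduction}

A description of the definable functions of a structure is most useful when it also covers functions with values in definable quotients, since these govern what the structure can interpret. In continuous logic the quotients, or \emph{imaginary sorts}, are taken with respect to definable pseudometrics on countably infinite tuples. They can be much richer than the home sort: the canonical parameter of a predicate such as $\sum_i2^{-i}d(x,a_i)$ may depend on infinitely many points.

We study this problem for the \emph{Urysohn sphere} $\uu$. This is the complete separable metric space of diameter $1$ which contains a copy of every separable metric space of diameter at most $1$, and in which finite partial isometries extend to global ones. Its theory is separably categorical and eliminates quantifiers \cite{Usvy}; for its place in classification theory, see \cite{CT}.

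Goldbring \cite[Theorem 2.4]{Gold} proved that, for finite $n$, an $A$-definable function $\uu^n\to\uu$ is a projection unless its range lies in a compact subset of $\bar A$. He deduced that $\uu$ carries no definable group operation. He also asked whether the functions of the second kind are all constant, and whether the identity is the only definable injection $\uu\to\uu$. On the side of quotients, Ealy and Goldbring \cite{EG} proved weak elimination of \emph{finitary} imaginaries, those represented by finite tuples, and rosiness with respect to these. Related results are Slutsky's theorem on the stabilizers of two finite sets \cite{Slu} and Conant's work on imaginaries in discrete Urysohn spaces \cite{Con}. We know of no earlier description of the infinitary sorts of $\uu$.

Our structure theorem, proved in Section 2, applies to every sort and to countably many variables, and it gives a necessary and sufficient condition. Every imaginary sort embeds equivariantly into the space of probability measures on labelled finite tuples, and a function into the sort is definable exactly when it becomes a uniform limit of definable convex combinations of tuples of projections and constants. For the home sort, the definable functions are the projections and the continuous maps from the type space over $A$ into $\bar A$. In Section 3 we remove the word ``finitary'' from the theorems of Ealy and Goldbring, find the form that Goldbring's dichotomy takes in an arbitrary sort, and show that all type-definable groups in all sorts are compact. In Section 4 we show that the compact ranges in the home sort are exactly the Peano continua, and we answer the two questions.

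Two ideas in the proof are borrowed. The first is the ordered semigroup of distance functions, together with the description of its idempotents, which Uspenskij \cite{Usp} used to prove that the isometry group of $\uu$ is minimal and topologically simple. The second is the successive approximation in Michael's selection theorem \cite{Mic}. We carry this out equivariantly with the help of McShane's extension formula \cite{McS}. For piecewise approximation of definable functions by terms in other metric structures, see \cite{Herb}.

\bigskip

\noindent\textbf{Notations and Background}

\medskip

Our reference for continuous logic is \cite{BBHU}. We work in a monster model $\UU\succeq\uu$. A set is \emph{small} if its density character is below the saturation cardinal. We write $G$ for the isometry group of $\UU$, $G_B$ for the pointwise stabilizer of $B$, $\bar B$ for the closure of $B$, and $B(b;r)$ for an open ball. We put $d(b,\emptyset)=1$. Throughout, $A\subseteq\UU$ is countable and $1\leq n\leq\omega$. Finite powers of $\UU$ carry the maximum metric, $\UU^\omega$ carries the product uniformity, and $\pi_i(x)=x_i$ for $i<n$. For $C\subseteq\UU$ put
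\[
d_C(x,y)=\min\Bigl(1,\ \inf_{c\in C}\bigl(d(x,c)+d(c,y)\bigr)\Bigr),\qquad d_\emptyset=1.
\]
We use four standard facts.

\begin{enumerate}
\item[(F1)] Isometries between small subsets of $\UU$ extend to elements of $G$. By free amalgamation of metric spaces, for small $B,C,D$ there is $g\in G_C$ such that, for all $x\in B$ and $y\in D$,
\[
d(x,gy)=d_C(x,y)\geq\max\bigl(d(x,C),d(y,C)\bigr).
\]
In particular, a point with separable $G_C$-orbit lies in $\bar C$. This includes Henson's observation that $\acl(C)\cap\UU=\bar C$.

\item[(F2)] By quantifier elimination, the type space $S_n(A)$ is the set of possible arrays of distances $d(x_i,x_j)$ and $d(x_i,a)$, $a\in A$. It is a compact convex subset of a countable power of $[0,1]$. The $A$-definable predicates are the continuous functions on it.

\item[(F3)] Every continuous $G$-invariant real function on $\UU^\omega$ is a $\emptyset$-definable predicate. Indeed, by separable categoricity and the Ryll-Nardzewski theorem \cite[Section 12]{BBHU}, if $\tp(x^k)\to\tp(x)$ then suitable conjugates of the $x^k$ converge to $x$.

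\item[(F4)] Given $a,b\in\UU^\omega$ and a sequence $(g_k)$ in $G$, there is $g\in G$ such that $\tp(b,g_ka)\to\tp(b,ga)$ along a subsequence. This follows from compactness of the type space, saturation and homogeneity.
\end{enumerate}

A \emph{sort} is a quotient $E=\UU^\omega/\rho$ by a $\emptyset$-definable pseudometric $\rho\leq1$, and its elements are \emph{imaginaries}. This covers $\UU$ itself, the sorts of canonical parameters of \cite[Section 5]{BU}, and countable products of sorts. We write $d$ for the metric of $E$ and $q\colon\UU^\omega\to E$ for the quotient map, which is uniformly continuous. The space $E$ is complete by saturation, and $G$ acts on it by isometries. A predicate on $E$ is definable if its pullback under $q$ is, so (F3) holds in every sort.

Every pair of elements of $E$ is conjugate to a pair from the separable set $q(\uu^\omega)$. By (F4), the formula $\inf_gd(e,ge')$ defines a metric on the orbit space $E/G$. By (F3), this space is again a sort, and it is a continuous image of $S_\omega(\emptyset)$, hence compact.

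A function $f\colon\UU^n\to E$ is \emph{$A$-definable} if $d(f(x),e)$ is an $A$-definable predicate. Such a function is uniformly continuous, commutes with $G_A$, and may be substituted into definable predicates. When $A\subseteq\uu$, the $A$-definable functions $\uu^n\to\uu$ are exactly the restrictions of the $A$-definable functions $\UU^n\to\UU$; see \cite[Section 9]{BBHU}.

\section{Structure Theorem for Functions into Arbitrary Sorts}

We begin by attaching to each imaginary a closed subset of $\UU$ and a compact group. For a metric space $M$ and $p,p'\colon M^2\to[0,1]$, set
\[
(p\bullet p')(x,y)=\min\Bigl(1,\ \inf_{z\in M}\bigl(p(x,z)+p'(z,y)\bigr)\Bigr).
\]
The first lemma is Uspenskij's description of idempotents \cite[Section 6]{Usp}. We include a proof because we need it for spaces that are not Urysohn.

\begin{lemma}\label{L:idem}
Let $M\subseteq\UU$ be closed. Suppose that $p\colon M^2\to[0,1]$ is $1$-Lipschitz in each variable, $p\geq d$, and $p\bullet p\leq p$. Then $p=d_C$ on $M^2$, where $C=\{c\in M\mid p(c,c)=0\}$.
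\end{lemma}

\begin{proof}
The Lipschitz condition gives $p\leq d_C$. For the converse, suppose that $p(x,y)<1$ and fix $0<\epsilon<1$. Starting from $(x_0,y_0)=(x,y)$, we construct pairs $(x_k,y_k)$ with $t_k:=p(x_k,y_k)<1$. Given $(x_k,y_k)$, choose $z\in M$ with
\[
p(x_k,z)+p(z,y_k)\leq t_k+2^{-k-1}\epsilon,
\]
and let $(x_{k+1},y_{k+1})$ be whichever of $(x_k,z)$ and $(z,y_k)$ has the smaller value of $p$. Then $t_{k+1}\leq\frac12(t_k+2^{-k-1}\epsilon)<1$, so $t_k\to0$. Since $d\leq p$, we also have
\[
d(x_k,x_{k+1})+d(y_k,y_{k+1})\leq t_k-t_{k+1}+2^{-k-1}\epsilon.
\]
Thus both sequences are Cauchy. As $d(x_k,y_k)\leq t_k$, they have a common limit $c\in M$, and $p(c,c)=0$. Summing the last display gives $d(x,c)+d(c,y)\leq p(x,y)+\epsilon$.
\end{proof}

A \emph{support} of an imaginary $e$ is a closed separable set $C\subseteq\UU$, possibly empty, such that $G_C$ fixes $e$. We write $G_e$ for the stabilizer of $e$.

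\begin{lemma}\label{L:supp}
Every imaginary $e$ has a least support.
\end{lemma}

\begin{proof}
Write $e=q(a)$ and let $M$ be the closure of the set of coordinates of $a$. This is a support of $e$. For $g\in G_e$ define $p_g\colon M^2\to[0,1]$ by $p_g(x,y)=d(x,gy)$, and give $\Theta=\{p_g\mid g\in G_e\}$ the topology of pointwise convergence. The functions $p_g$ are $1$-Lipschitz in each variable and $M$ is separable, so $\Theta$ is metrizable. It is compact by (F4), because the condition $\rho(a,ga)=0$ passes to limits of types.

We claim that $\Theta$ is closed under $\bullet$. Let $g,h\in G_e$. By (F1) there is $k\in G_{gM}$ such that, for $x,y\in M$,
\[
d(x,kghy)=d_{gM}(x,ghy)=(p_g\bullet p_h)(x,y).
\]
Since $gM$ is a support of $ge=e$, we have $k\in G_e$. Hence $p_g\bullet p_h=p_{kgh}\in\Theta$.

The set $\Theta^+=\{p\in\Theta\mid p\geq d\}$ is compact and contains $d$. For $p,p'\in\Theta^+$ we have $p\bullet p'\geq p\bullet d=p$ and $p\bullet p'\geq d\bullet p'=p'$. So $\Theta^+$ is closed under $\bullet$ and directed upwards, and by compactness it has a greatest element $p=p_g$. In particular $p\bullet p\leq p$. By Lemma \ref{L:idem}, $p=d_C$, where $C=\{c\in M\mid p(c,c)=0\}$.

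To see that $C$ is a support, let $k\in G_C$. Choose $l\in G_C$ with $d(x,ly)=d_C(x,y)$ for all $x\in M\cup kM$ and $y\in M$. Since $d_C(kx,y)=d_C(x,y)$, the tuples $(a,la)$ and $(ka,la)$ both have the same type as $(a,ga)$. Therefore $\rho(a,la)=\rho(ka,la)=0$, and $ke=e$.

Finally, let $B$ be any support of $e$. Choose $k\in G_B\subseteq G_e$ with $p_k=d_B$ on $M^2$. Then $p_k\in\Theta^+$, so $p_k\leq p$. For $c\in C$ this gives $d_B(c,c)=0$, that is, $c\in B$.
\end{proof}

We denote the least support of $e$ by $s(e)$. Clearly $s(ge)=g\,s(e)$ for $g\in G$. The restrictions to $s(e)$ of the elements of $G_e$ therefore form a group $\Gamma_e$ of isometries of $s(e)$, to which we give the topology of pointwise convergence. As $s(e)$ is a support,
\begin{equation}\label{E:stab}
ge=e\iff g|_{s(e)}\in\Gamma_e\qquad(g\in G).
\end{equation}

\begin{lemma}\label{L:cont}
Let $E$ be a sort.
\begin{enumerate}
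\item If $O\subseteq\UU$ is open, then $\{e\in E\mid s(e)\cap O\neq\emptyset\}$ is open.
\item If $g_k\in G$ and $g_ke\to e$, then a subsequence of $(g_k)$ converges pointwise on $s(e)$ to an element of $\Gamma_e$. In particular, $\Gamma_e$ is a compact metrizable group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $e_k\to e$ and that every $s(e_k)$ misses $O$. The closure of $\bigcup_ks(e_k)$ is a support of $e$ and misses $O$. Hence $s(e)$ misses $O$.

(2) Take $a$ and $M\supseteq s(e)$ as in the previous proof. By (F4), after passing to a subsequence there is $g\in G$ with $\tp(a,g_ka)\to\tp(a,ga)$. Then $ge=e$, and $d(x,g_ky)\to d(x,gy)$ for all $x,y\in M$. For $y\in s(e)$ we may take $x=gy\in s(e)$, which gives $g_ky\to gy$.
\end{proof}

Next we describe the space into which all sorts will embed. For $B\subseteq\UU$, let $T(B)=\omega\times B^{<\omega}$ be the set of \emph{labelled tuples} $(j;b_1,\ldots,b_k)$, where $k\geq0$. Two labelled tuples with the same label and length are at their distance in $\UU^k$, and all other pairs are at distance $1$. The group $G$ acts on $T(\UU)$ coordinatewise, preserving labels. We write $*_j$ for the empty tuple with label $j$; it is fixed by $G$.

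For closed separable $B$, let $\PP(B)$ be the set of Borel probability measures on the Polish space $T(B)$, and let $\PP$ be the union of these sets. Let $\LL$ be the set of $1$-Lipschitz functions $T(\UU)\to[0,1]$. By integration we regard $\PP$ as a convex subset of the Banach space $V=\ell^\infty(\LL)$. Thus
\[
\|\mu-\nu\|=\sup_{\phi\in\LL}\Bigl|\int\phi\,d\mu-\int\phi\,d\nu\Bigr|
\]
is the Kantorovich distance. Each $\PP(B)$ is complete and separable, and the finitely supported measures are dense in it \cite[Theorem 6.18]{Vil}. The action of $G$ on measures extends to an action on $V$ by linear isometries, namely $(gv)(\phi)=v(\phi\circ g)$.

A \emph{basic map over $A$} is a map $t\colon\UU^n\to T(\UU)$ of the form
\[
t(x)=(j;u_1(x),\ldots,u_k(x)),
\]
where $j$ is fixed and each $u_i$ is a projection or a constant with value in $A$. A \emph{finite mixture over $A$} is a map
\[
\sigma(x)=\sum_{i=1}^m w_i(x)\,\delta_{t_i(x)},
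\]
where the $t_i$ are basic maps over $A$ and the $w_i$ are nonnegative $A$-definable predicates with sum $1$. By (F2), the weights are simply continuous functions of the distances $d(x_i,x_j)$ and $d(x_i,a)$. A \emph{mixture over $A$} is a map $\UU^n\to\PP$ which is a uniform limit of finite mixtures over $A$.

\begin{thm}\label{T:main}
\leavevmode
\begin{enumerate}
\item For every sort $E$ there is a $G$-equivariant injection $\iota\colon E\to\PP$, with $\iota$ and $\iota^{-1}$ uniformly continuous and $\iota(e)\in\PP(s(e))$ for all $e$, which has the following property. For all $n\leq\omega$ and all countable $A$, a function $f\colon\UU^n\to E$ is $A$-definable if and only if $\iota\circ f$ is a mixture over $A$.
\item For $n\leq\omega$, a function $f\colon\UU^n\to\UU$ is $A$-definable if and only if either $f$ is a projection, or $f(x)=F(\tp(x/A))$ for some continuous map $F\colon S_n(A)\to\bar A$.
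\end{enumerate}
\end{thm}

Since $S_n(A)$ is compact, part (2) contains Goldbring's theorem. Most of the work lies in part (1). Fix a sort $E$. A \emph{selection} is a continuous equivariant map $\mu\colon E\to V$ with $\mu(e)\in\PP(s(e))$ for all $e$. We shall show that the selections separate the points of $E$.

For a continuous equivariant map $F\colon E\to V$ and $\eta>0$, put
\[
O(F,\eta)=\{e\in E\mid\dist(F(e),\PP(s(e)))<\eta\}.
\]
This set is $G$-invariant. It is also open: the inequality is witnessed by a finitely supported measure, and by Lemma \ref{L:cont}(1) the atoms of this measure are close to points of $T(s(e'))$ when $e'$ is close to $e$. We call $F$ an \emph{$\eta$-selection} if $O(F,\eta)=E$.

\begin{lemma}\label{L:ext}
Let $e_0\in E$, let $\nu\in\PP(s(e_0))$ be $\Gamma_{e_0}$-invariant, and let $\epsilon>0$. Then there is a continuous equivariant map $F\colon E\to V$ with $\|F(e_0)-\nu\|\leq\epsilon$.
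\end{lemma}

\begin{proof}
There is $r>0$ such that $d(ge_0,e_0)<r$ implies $\|g\nu-\nu\|\leq\epsilon$. Otherwise we find $g_k$ with $g_ke_0\to e_0$ and $\|g_k\nu-\nu\|>\epsilon$. By Lemma \ref{L:cont}(2), we may assume that $g_k\to\gamma\in\Gamma_{e_0}$ pointwise on $s(e_0)$. Dominated convergence then gives the contradiction
\[
\|g_k\nu-\nu\|=\|g_k\nu-\gamma\nu\|\leq\int d(g_kt,\gamma t)\,d\nu(t)\longrightarrow0.
\]
For $e\in E$ and $\phi\in\LL$, define
\[
F(e)(\phi)=\inf_{g\in G}\Bigl((g\nu)(\phi)+\frac1r\,d(e,ge_0)\Bigr).
\]
Then $F$ is a $\frac1r$-Lipschitz map into $V$. Replacing $g$ by $hg$ in the infimum shows that $F(he)(\phi)=F(e)(\phi\circ h)$, so $F$ is equivariant.

Now let $e=e_0$. The term with $g=1$ equals $\nu(\phi)$. A term with $d(e_0,ge_0)<r$ is at least $\nu(\phi)-\epsilon$, and every other term is at least $1\geq\nu(\phi)$. Hence $\|F(e_0)-\nu\|\leq\epsilon$.
\end{proof}

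\begin{lemma}\label{L:step}
If $F$ is an $\eta$-selection and $\eta'>0$, then there is an $\eta'$-selection $F'$ with $\|F'(e)-F(e)\|<\eta$ for all $e\in E$.
\end{lemma}

\begin{proof}
Fix $e_0\in E$ and choose $\nu\in\PP(s(e_0))$ with $\|\nu-F(e_0)\|<\eta$. As $G_{e_0}$ fixes $F(e_0)$, all the measures $\gamma\nu$ with $\gamma\in\Gamma_{e_0}$ are at the same distance from $F(e_0)$. After averaging them against Haar measure, we may therefore assume that $\nu$ is $\Gamma_{e_0}$-invariant. Lemma \ref{L:ext}, with $\epsilon$ small enough, gives a continuous equivariant map $F_{e_0}$ such that the invariant open set
\[
O_{e_0}=O(F_{e_0},\eta')\cap\{e\mid\|F_{e_0}(e)-F(e)\|<\eta\}
\]
contains $e_0$.

Since $E/G$ is a compact metric space, finitely many of these sets $O_{e_1},\ldots,O_{e_m}$ cover $E$, and there is a subordinate partition of unity $\chi_1,\ldots,\chi_m$ consisting of continuous invariant functions. Put $F'=\sum_i\chi_iF_{e_i}$. Both required inequalities follow from the convexity of balls and of the sets $\PP(s(e))$.
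\end{proof}

\begin{lemma}\label{L:sel}
For $e_0$, $\nu$ and $\epsilon$ as in Lemma \ref{L:ext}, there is a selection $\mu$ with $\|\mu(e_0)-\nu\|\leq3\epsilon$.
\end{lemma}

\begin{proof}
Take a continuous equivariant $F$ with $\|F(e_0)-\nu\|<\epsilon$. Let $\chi\colon E\to[0,1]$ be continuous and invariant, equal to $1$ at $e_0$, and zero outside $O(F,\epsilon)$. Since $\delta_{*_0}$ belongs to every $\PP(s(e))$, the map $F_0=\chi F+(1-\chi)\delta_{*_0}$ is an $\epsilon$-selection, and $F_0(e_0)=F(e_0)$.

Lemma \ref{L:step} gives $2^{-k}\epsilon$-selections $F_k$ with $\|F_{k+1}(e)-F_k(e)\|<2^{-k}\epsilon$ for all $e$. They converge uniformly to a map $\mu$ within $2\epsilon$ of $F_0$. This map is a selection because each $\PP(s(e))$ is closed in $V$.
\end{proof}

\begin{lemma}\label{L:inj}
There is an injective selection.
\end{lemma}

\begin{proof}
We first separate two given points $e\neq e'$. Suppose that they lie in different orbits, and let $\chi(y)=d(y,Ge)$. Then $\chi(e)=0<\chi(e')$, so the selection $\chi\delta_{*_0}+(1-\chi)\delta_{*_1}$ separates them.

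Suppose instead that $e'=ge$. By \eqref{E:stab} and the compactness of $\Gamma_e$, some finite tuple $c$ from $s(e)$ satisfies $gc\notin\Gamma_ec$. Let $\nu$ be the image of Haar measure under $\gamma\mapsto(0;\gamma c)$. It is invariant and concentrated on the compact set $\{0\}\times\Gamma_ec$, whereas $g\nu$ gives positive mass to every neighborhood of $(0;gc)$. So $g\nu\neq\nu$. By Lemma \ref{L:sel} there is a selection $\mu$ with $\|\mu(e)-\nu\|<\frac12\|g\nu-\nu\|$. Then $\mu(e')=g\mu(e)\neq\mu(e)$.

The pairs separated by a given selection form an open invariant subset of $E^2$. By the Lindel\"of property, some sequence $(\mu_j)_{j<\omega}$ of selections separates all pairs of distinct points of $q(\uu^\omega)$. By invariance it separates all pairs of distinct points of $E$. Fix a bijection $\langle\cdot,\cdot\rangle\colon\omega^2\to\omega$ and let $\beta_j(l;c)=(\langle j,l\rangle;c)$. The $\beta_j$ are equivariant isometric embeddings of $T(\UU)$ into itself, with disjoint ranges. Hence
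\[
\iota(e)=\sum_{j<\omega}2^{-j-1}(\beta_j)_*\mu_j(e)
\]
is a selection, and $\iota(e)$ determines every $\mu_j(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Let $\iota$ be any injective selection. By (F3), $d(e,e')$ and $\|\iota(e)-\iota(e')\|$ are continuous functions on a compact type space, and they have the same zeros. So $\iota$ and $\iota^{-1}$ are uniformly continuous.

We claim that $\|\sigma(x)-\iota(e)\|$ is an $A$-definable predicate in $(x,e)$ whenever $\sigma$ is a mixture over $A$. It is enough to treat a finite mixture. Let $a$ enumerate $A$. By Tietze's theorem for maps into a simplex, the weights can be written as $w_i(x,a)$, where the $w_i(x,y)$ are nonnegative $\emptyset$-definable predicates with sum $1$. Replacing the constants in the basic maps by the corresponding variables in $y$, we obtain a continuous equivariant map $\sigma'(x,y)$ with $\sigma'(x,a)=\sigma(x)$. The claim follows from (F3).

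Suppose that $f$ is $A$-definable, and fix $\epsilon>0$. For each $x\in\UU^n$, the closure of $A\cup\{x_i\mid i<n\}$ is a support of $f(x)$. Thus $\iota(f(x))$ is a limit of finitely supported measures on $T(A\cup\{x_i\mid i<n\})$. Each such measure is the value at $x$ of a finite mixture with constant weights. By the claim, for each finite mixture $\sigma$ the condition $\|\sigma(x)-\iota(f(x))\|<\epsilon$ defines an open subset of $S_n(A)$, and we have just seen that these sets cover $S_n(A)$. Choose $\sigma_1,\ldots,\sigma_m$ giving a finite subcover, and set
\[
v_l(x)=\max\bigl(0,\ \epsilon-\|\sigma_l(x)-\iota(f(x))\|\bigr).
\]
The $v_l$ are $A$-definable and their sum is bounded away from $0$. So $\sum_lv_l\sigma_l/\sum_lv_l$ is a finite mixture over $A$ within $\epsilon$ of $\iota\circ f$.

Conversely, suppose that $\iota\circ f$ is a mixture over $A$. By the claim, the predicates
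\[
\psi_k(x,e)=\inf_{e'\in E}\bigl(d(e',e)+k\,\|\iota(f(x))-\iota(e')\|\bigr)
\]
are $A$-definable. Given $\epsilon>0$, take $k$ so large that $\|\iota(e'')-\iota(e')\|<1/k$ implies $d(e'',e')\leq\epsilon$. Then $d(f(x),e)-\epsilon\leq\psi_k(x,e)\leq d(f(x),e)$ everywhere. Hence $f$ is $A$-definable.
\end{proof}

Like the argument in \cite{Gold}, the proof of part (2) combines Henson's observation with connectedness. Here the connectedness comes from convexity in the type space, which avoids an induction on $n$.

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Let $f\colon\UU^n\to\UU$ be $A$-definable. For $0<r\leq1$, let $K_r\subseteq S_n(A)$ be given by the conditions $d(x_i,x_j)\geq r$ for $i\neq j$ and $d(x_i,a)\geq r$ for $i<n$, $a\in A$. It is convex, and it contains the type $p_1$ in which all these distances are $1$.

If $\tp(x/A)\in K_r$, then $\bar A\cup\{x_i\mid i<n\}$ is closed, so it contains $f(x)$ by (F1). Consequently the predicate $d(f(x),x_i)$ takes no value in $(0,r)$ on the connected set $K_r$. It therefore vanishes everywhere or nowhere on $\bigcup_rK_r$, according to whether it vanishes at $p_1$.

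The realizations of $\bigcup_rK_r$ are dense in $\UU^n$. Indeed, given $x$, attach to each $x_i$ a new point $x_i'$ by an edge of length $r$, truncate the resulting metric at $1$, and realize this extension of $A\cup\{x_i\mid i<n\}$ in $\UU$. By continuity, either $f=\pi_i$ for some $i$, or $f(\UU^n)\subseteq\bar A$. In the second case $f$ is $G_A$-invariant, so $f(x)=F(\tp(x/A))$ for a map $F\colon S_n(A)\to\bar A$. The function $p\mapsto d(F(p),b)$ is continuous for each $b\in A$, hence for each $b\in\bar A$. Thus $F$ is continuous.

Conversely, projections are definable. If $F\colon S_n(A)\to\bar A$ is continuous, then $d(F(\tp(x/A)),y)$ is a continuous function of $\tp(x,y/A)$, because the map $(b,\tp(y/A))\mapsto d(b,y)$ is jointly continuous on $\bar A\times S_1(A)$. Now apply (F2).
\end{proof}

\begin{rmk}\label{R:ex}
Outside the home sort, projections and constants do mix. Let $w(x)=\max(0,2d(x_0,x_1)-1)$ and
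\[
\sigma(x)=w(x)\delta_{(0;x_0)}+(1-w(x))\delta_{*_0}.
\]
By (F3), the pseudometric $\|\sigma(x)-\sigma(y)\|$ defines a sort. The quotient map from $\UU^2$ to this sort is constant where $d(x_0,x_1)\leq\frac12$, while its value determines $x_0$ everywhere else.
\end{rmk}

\section{Consequences of the Structure Theorem}

Theorem \ref{T:main} codes each imaginary $e$, uniformly in $e$, by a measure with the same stabilizer. The supports used in its proof also give the following result, whose finitary case is due to Ealy and Goldbring \cite{EG}. Here $\acl$ and $\dcl$ are computed among all imaginaries.

\begin{cor}\label{C:wei}
The theory of $\uu$ weakly eliminates imaginaries: for every imaginary $e$ there is a countable tuple $c$ from $\UU$ with $e\in\dcl(c)$ and $c\in\acl(e)$. Moreover, the theory is rosy.
\end{cor}

\begin{proof}
Let $c$ enumerate a countable dense subset of $s(e)$. Then $e\in\dcl(c)$. Each coordinate of $c$ has compact $G_e$-orbit by Lemma \ref{L:cont}(2), so $c\in\acl(e)$.

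For a set $B$ of imaginaries of small cardinality, let $s(B)$ be the closure of $\bigcup_{e\in B}s(e)$. Then $s(BC)=s(B)\cup s(C)$. By the first paragraph and (F1),
\[
\acl(B)=\{e\mid s(e)\subseteq s(B)\}.
\]
Suppose that $s(B)\cap s(D)\subseteq s(C)$, and let $D'\supseteq D$. By (F1) there is $g$ fixing $s(CD)$ pointwise with $s(gB)\cap s(D')\subseteq s(CD)$. Each point of this intersection is fixed by $g$, so it lies in $s(B)\cap s(CD)\subseteq s(C)$. Writing $B'=gB$, we get
\[
\acl(B'C')\cap\acl(D'C')=\acl(C')\qquad\text{for every }C'\supseteq C.
\]
Hence $B$ is thorn-independent from $D$ over $C$, in the sense of \cite[Section 3]{EG}.

For arbitrary $B$ and $D$, the set $s(B)\cap s(D)$ has a dense subset of size at most $|B|+\aleph_0$, and each of its points lies in $s(D_0)$ for some countable $D_0\subseteq D$. So $s(B)\cap s(D)\subseteq s(C)$ for some $C\subseteq D$ with $|C|\leq|B|+\aleph_0$. Thus thorn-independence has local character, which is the definition of rosiness.
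\end{proof}

Next we characterize compactness in an arbitrary sort. The saturation step in the proof is that of \cite[Lemma 2.5]{Gold}.

\begin{cor}\label{C:cpt}
Let $X\subseteq E$ be type-definable over $A$; for instance, $X$ may be the range of an $A$-definable function. Then $X$ is compact if and only if $s(e)\subseteq\bar A$ for all $e\in X$.
\end{cor}

\begin{proof}
If the condition holds, then $\iota(X)\subseteq\PP(\bar A)$, so $X$ is separable. Let $(e_k)$ be dense in $X$ and let $\epsilon>0$. No $e\in X$ satisfies $d(e,e_k)\geq\epsilon$ for all $k$. By saturation, finitely many of the balls $B(e_k;\epsilon)$ cover $X$. As $X$ is closed in $E$, it is compact.

Conversely, let $X$ be compact. By Lemma \ref{L:cont}(1), the supports of the members of a countable dense subset of $X$ have dense union in $\bigcup_{e\in X}s(e)$. The latter set is thus separable. It is also $G_A$-invariant, so it lies in $\bar A$ by (F1).
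\end{proof}

By Remark \ref{R:ex}, Goldbring's dichotomy fails in general sorts. What remains true is that, locally on a dense open set, a definable function has the same fibers as a projection paired with a function of compact range. We write $x_I=(x_i)_{i\in I}$.

\begin{cor}\label{C:local}
Let $n<\omega$ and let $f\colon\UU^n\to E$ be $A$-definable. Every nonempty open subset of $\UU^n$ contains an open ball $B$ for which there are $I\subseteq\{0,\ldots,n-1\}$ and an $A$-definable function $h$ from $\UU^n$ to a compact sort such that
\[
f(x)=f(y)\iff x_I=y_I\text{ and }h(x)=h(y)\qquad(x,y\in B).
\]
If the range of $f$ is not compact, this holds for some ball with $I\neq\emptyset$.
\end{cor}

\begin{proof}
Let $\Omega$ be the dense open set of tuples whose coordinates are distinct and lie outside $\bar A$. For $x\in\Omega$, let $I(x)=\{i\mid x_i\in s(f(x))\}$. Then
\begin{equation}\label{E:I}
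s(f(x))\setminus\bar A=\{x_i\mid i\in I(x)\}.
\end{equation}
By Lemma \ref{L:cont}(1), $I(y)\supseteq I(x)$ for all $y$ near $x$. In the given open set, choose a point of $\Omega$ at which $|I(x)|$ is largest. Around it take a ball $B$, contained in $\Omega$ and in the given set, on which $I(x)$ has a constant value $I$. Shrink $B$ so that $x_i\neq y_j$ whenever $x,y\in B$ and $i\neq j$. Let $a$ enumerate $A$, and let $h(x)$ be the $G$-orbit of $(f(x),x_I,a)$. This is an $A$-definable function into an orbit space, which is a compact sort.

Let $x,y\in B$. If $f(x)=f(y)$, then \eqref{E:I} gives $x_I=y_I$, and so $h(x)=h(y)$. Conversely, if $x_I=y_I$ and $h(x)=h(y)$, then some $g$ fixing $A$ and $x_I$ pointwise sends $f(x)$ to $f(y)$. By \eqref{E:I}, $g$ fixes $s(f(x))$ pointwise, so $f(x)=f(y)$.

If the range is not compact, the open set $\{x\mid s(f(x))\not\subseteq\bar A\}$ is nonempty by Corollary \ref{C:cpt}. Applied to this set, the construction gives $I\neq\emptyset$.
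\end{proof}

Goldbring's result that $\uu$ has no definable group operation extends to a classification of all type-definable groups.

\begin{cor}\label{C:group}
Let $H$ be a group whose underlying set, a subset of some sort $E$, and whose graph of multiplication are type-definable over $A$. Then $H$ is compact. Conversely, every compact metrizable group arises in this way.
\end{cor}

\begin{proof}
Suppose that $H$ is not compact. By Corollary \ref{C:cpt} there are $h\in H$ and $b\in s(h)$ with $r:=d(b,A)>0$. There is $\epsilon>0$ with the following property:
\begin{equation}\tag{$\dagger$}
\begin{gathered}
\text{for every separable $Z\subseteq\UU$ disjoint from $B(b;r/2)$,}\\
\text{some $g\in G_Z$ satisfies $d(gh,h)\geq\epsilon$.}
\end{gathered}
\end{equation}
Indeed, if $Z_k$ were a counterexample for $\epsilon=1/k$, for each $k\geq1$, then the closure of $\bigcup_kZ_k$ would be a support of $h$ omitting $b$.

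By saturation and cancellation, there is $\eta>0$ such that $d(uyv,uy'v)\leq\eta$ implies $d(y,y')<\epsilon$ for all $u,v,y,y'\in H$. Choose $m$ such that $d(q(x),q(x'))\leq\eta$ whenever $x$ and $x'$ agree in their first $m$ coordinates.

Using (F1) repeatedly, choose $G_A$-conjugates $(h_i,b_i)$ of $(h,b)$, for $0\leq i\leq m$, such that $d(b_i,s(h_j))\geq r$ whenever $i\neq j$. Write $z=h_0h_1\cdots h_m=q(x)$. The $m+1$ balls $B(b_i;r/2)$ are pairwise disjoint, so for some $i$ the ball $B(b_i;r/2)$ contains none of $x_0,\ldots,x_{m-1}$. That ball is then disjoint from
\[
Z=A\cup\{x_0,\ldots,x_{m-1}\}\cup\bigcup_{j\neq i}s(h_j).
\]
By the conjugate of $(\dagger)$, some $g\in G_Z$ satisfies $d(gh_i,h_i)\geq\epsilon$. This $g$ acts as an automorphism of $H$ and fixes $h_j$ for $j\neq i$. Hence $z=uh_iv$ and $gz=u(gh_i)v$ for suitable $u,v\in H$. But $d(gz,z)\leq\eta$ by the choice of $m$, which contradicts the choice of $\eta$.

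For the converse, embed the given group topologically into $\uu$. The group and its graph of multiplication become compact sets. The distance to a compact set is the uniform limit of the distances to finite subsets of it, and so is a definable predicate.
\end{proof}

\section{The Functions with Compact Range}

We return to the home sort. Section 4 of \cite{Gold} gives several necessary conditions for a compact set to be the range of a definable function. Theorem \ref{T:main}(2) yields the exact condition. A \emph{Peano continuum} is a nonempty compact, connected, locally connected metrizable space. By the Hahn--Mazurkiewicz theorem \cite[Chapter 3]{HY}, these are precisely the Hausdorff continuous images of $[0,1]$.

\begin{prop}\label{P:range}
A set $C\subseteq\UU$ is the range of an $A$-definable function $\UU^n\to\UU$ other than a projection if and only if $C$ is a Peano continuum contained in $\bar A$.
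\end{prop}

\begin{proof}
As a compact convex subset of a countable power of $[0,1]$, the space $S_n(A)$ is a Peano continuum. Hence so is its image under any continuous map into $\bar A$.

Conversely, let $\gamma\colon[0,1]\to C\subseteq\bar A$ be a continuous surjection and pick $a\in A$. The function $x\mapsto\gamma(d(x_0,a))$ has range $C$, and it is $A$-definable by Theorem \ref{T:main}(2).
\end{proof}

A Peano continuum with more than one point contains an arc, so we obtain:

\begin{cor}
There is an $A$-definable function $\UU^n\to\UU$ which is neither a projection nor a constant if and only if $\bar A$ contains an arc.
\end{cor}

Taking $A$ dense in an arc of $\uu$ answers Goldbring's first question in the negative. His second question was whether a definable injection $\uu\to\uu$ must be the identity. For definable injections $\UU\to\UU$ he proved that this is so. Ealy and Goldbring \cite{EG} also showed that for finite $n\geq2$ no injection $\uu^n\to\uu$ is definable over finitely many parameters. With countably many parameters, however, definable injections on $\uu^n$ are plentiful.

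\begin{prop}\label{P:inj}
Let $n\leq\omega$. Every definable function $f\colon\uu^n\to\uu$ other than a projection is a uniform limit of definable topological embeddings $\uu^n\to\uu$ with relatively compact range.
\end{prop}

\begin{proof}
Enlarge the parameter set to a countable dense set $A\subseteq\uu$. Write $f(x)=F(\tp(x/A))$ with $F\colon S_n(A)\to\uu$ continuous, and let $K$ be the range of $F$. Given $0<\epsilon<1$, put on $S_n(A)$ a compatible metric of diameter at most $\epsilon$, and give $K\times S_n(A)$ the maximum metric. Fix $p_0\in S_n(A)$.

The space $\uu$ is universal, and isometries between its compact subsets extend to isometries of $\uu$ (Huhunai\v svili's theorem; see \cite{Mel}). So there is an isometric embedding $J\colon K\times S_n(A)\to\uu$ with $J(y,p_0)=y$ for all $y\in K$. The map $F'(p)=J(F(p),p)$ is a topological embedding of $S_n(A)$ into $\uu=\bar A$, and it is within $\epsilon$ of $F$. By Theorem \ref{T:main}(2), $x\mapsto F'(\tp(x/A))$ is definable.

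It remains to see that $x\mapsto\tp(x/A)$ is a topological embedding on $\uu^n$. It is continuous. If $x^k,x\in\uu^n$ and $\tp(x^k/A)\to\tp(x/A)$, then
\[
\limsup_k d(x_i^k,x_i)\leq2\,d(x_i,a)\qquad(i<n,\ a\in A).
\]
Since $A$ is dense in $\uu$, this gives $x^k\to x$.
\end{proof}

Applied to a constant function with $n=1$, Proposition \ref{P:inj} produces a definable injection $\uu\to\uu$ different from the identity. So the second question also has a negative answer.

\begin{thebibliography}{99}

\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson, and A. Usvyatsov, \emph{Model theory for metric structures}, in: Model Theory with Applications to Algebra and Analysis, Vol. 2, London Math. Soc. Lecture Note Ser. 350, Cambridge Univ. Press, 2008, 315--427.

\bibitem{BU} I. Ben Yaacov and A. Usvyatsov, \emph{Continuous first order logic and local stability}, Trans. Amer. Math. Soc. 362 (2010), 5213--5259.

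\bibitem{Con} G. Conant, \emph{Neostability in countable homogeneous metric spaces}, Ann. Pure Appl. Logic 168 (2017); arXiv:1504.02427.

\bibitem{CT} G. Conant and C. Terry, \emph{Model theoretic properties of the Urysohn sphere}, Ann. Pure Appl. Logic 167 (2016); arXiv:1401.2132.

\bibitem{EG} C. Ealy and I. Goldbring, \emph{Thorn-forking in continuous logic}, J. Symbolic Logic 77 (2012); arXiv:0911.3446.

\bibitem{Gold} I. Goldbring, \emph{Definable functions in Urysohn's metric space}, Illinois J. Math. 55 (2011), 1423--1435. Numbering refers to arXiv:1001.4999.

\bibitem{Herb} I. Goldbring, \emph{An approximate Herbrand's theorem and definable functions in metric structures}, Math. Log. Q. 58 (2012); arXiv:1107.3783.

\bibitem{HY} J. G. Hocking and G. S. Young, \emph{Topology}, Addison-Wesley, 1961.

\bibitem{McS} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

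\bibitem{Mel} J. Melleray, \emph{Some geometric and dynamical properties of the Urysohn space}, Topology Appl. 155 (2008), 1531--1560.

\bibitem{Mic} E. Michael, \emph{Continuous selections. I}, Ann. of Math. 63 (1956), 361--382.

\bibitem{Slu} K. Slutsky, \emph{Non-genericity phenomena in ordered Fra\"iss\'e classes}, J. Symbolic Logic 77 (2012), 987--1010.

\bibitem{Usp} V. V. Uspenskij, \emph{On subgroups of minimal topological groups}, Topology Appl. 155 (2008); arXiv:math/0004119.

\bibitem{Usvy} A. Usvyatsov, \emph{Generic separable metric structures}, Topology Appl. 155 (2008), 1607--1617.

\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
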